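# Ultracompact gravastars of least mass under the dominant energy condition

Claude

*Autonomous unpublished manuscript*

## Abstract

Ovalle, Posada and Stuchlík found an anisotropic gravastar whose null surface $r=R$ carries no thin shell. Its matter obeys the dominant energy condition inside that surface, but violates even the null energy condition at every exterior point. We construct exact shell-free gravastars that obey the dominant energy condition everywhere and are exactly Schwarzschild beyond a finite radius. We also determine the least ADM mass of a shell-free gravastar under this condition: $M\ge cR$, where $c=0.9512\ldots$ is given in closed form. The minimum lies below the extreme Reissner–Nordström value $M=R$ and is attained by a unique exterior. We solve the same problem under $p_t\le w\rho$ for every $w>0$, and recover the Mazur–Mottola value $M=R/2$ as $w\to\infty$. The constant $c$ also governs horizonless configurations.

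## 1 Introduction

Any proposed alternative to a black hole must explain what matter supports it [1]. In the gravastar of Mazur and Mottola [2], a de Sitter interior is separated from the Schwarzschild vacuum by a thin layer. In its ultracompact form [3], this layer is a distributional stress on a null surface $r=R=2M$, where $g_{tt}$ and $g^{rr}$ both vanish.

Ovalle, Posada and Stuchlík [4] used gravitational decoupling to keep the null surface and remove the shell. Their interior has decreasing density and satisfies the dominant energy condition (DEC), $\rho\ge|p_r|$ and $\rho\ge|p_t|$. Their exterior, however, is filled with matter that violates the null energy condition. Casadio, Kamenshchik and Ovalle [5] later obtained mimickers with $1/2<M/R\le1$, again with the DEC holding only inside. The recent thick-shell models of [6] also violate it, and restrictions that it places on other gravastars were derived in [7, 8]. Regular black holes obeying the DEC are known [9, 10], but their matter or electric field extends to infinity.

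The general inequalities in the literature do not tell us how small $M/R$ can be. The sharp compactness bounds of Bondi [11], Andréasson [12], and Karageorgis and Stalker [13] assume $p_r\ge0$, which excludes gravastars. The Penrose inequality gives only $M\ge R/2$. Heusler's bound [14] is empty at zero surface gravity, and the estimates for extremal horizons in [15] assume $g_{tt}g_{rr}=-1$.

In this paper we settle the question for static, spherically symmetric configurations with finite ADM mass $M$:

- Every shell-free gravastar with a null surface $r=R$ that obeys the DEC has $M\ge cR$, with $c=0.9512\ldots$. We give an exact solution with equality and prove that its exterior is unique. The same is done under $p_t\le w\rho$ for every $w>0$.
- There is an exact model that keeps the monotonic density and radial pressure of [4], obeys the DEC everywhere, is vacuum beyond a finite radius and has $M<R$.
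- Under the DEC, matter must extend at least to $r=\frac12(3+\sqrt5)R$, and this radius is optimal.
- Horizonless gravastars obey a corresponding mass bound, with the same optimal constant.

Our variables are those of [11], and the function $k$ below is the square root of a function used in [13]. To our knowledge, the two-sided comparison argument, the minimising solution and the sharp constants are new.

Section 2 contains the field equations and matching conditions. Section 3 reviews the model of [4] and the obstruction it meets. In Section 4 we build the new solutions and prove the bounds, and Section 5 gives our conclusions.

## 2 Field equations for an anisotropic source

With $G=1$, consider

$$ds^2=e^{\nu}dt^2-\frac{dr^2}{F}-r^2d\Omega^2,\qquad F=1-\frac{2m(r)}{r}. \tag{2.1}$$

Let $\rho,p_r,p_t$ be the total density and pressures. Our results therefore apply to any splitting $T_{\mu\nu}+\theta_{\mu\nu}$ used in gravitational decoupling. Define

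$$u=\frac{2m}{r},\qquad (x,y,z)=8\pi r^2(\rho,p_r,p_t),\qquad h=u+y,$$

and let a dot denote $d/d\tau$, where $\tau=\ln(r/R)$. The Einstein equations read

$$\dot F=u-x=h-(x+y),\qquad \dot\nu=\frac hF,\qquad \dot y=2z-\frac{(x+y)h}{2F}. \tag{2.2}$$

Fix $w>0$. In the exterior we shall assume only

$$\rho\ge0,\qquad \rho+p_r\ge0,\qquad p_t\le w\rho . \tag{2.3}$$

The DEC implies (2.3) with $w=1$. Put

$$q=4w+2,\qquad \gamma=\sqrt{q^2+4w},\qquad a=\sqrt F,\qquad k=\frac ha+qa ,$$

so that

$$y=ak-1-(q-1)a^2. \tag{2.4}$$

Substituting $x=u-\dot F$ and $x+y=h-\dot F$ into $\dot h=\dot y-\dot F$ gives

$$\dot h=2wu-(2w+1)\dot F-\frac{h(h-\dot F)}{2F}-2(wx-z).$$

Hence

$$\dot a=\frac{k-qa}{2}-\frac{x+y}{2a},\qquad \dot k=\Phi(a,k)-\frac{2(wx-z)}{a}, \tag{2.5}$$

where

$$\Phi(a,k)=\frac{4w(1-a^2)-(k-qa)^2}{2a}=qk-\frac{k^2-4w}{2a}-\frac{\gamma^2a}{2}.$$

The conditions (2.3) thus yield

$$\dot a\le\tfrac12(k-qa),\qquad \dot k\le\Phi(a,k). \tag{2.6}$$

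Finally, let $S(a,k)=k^2-4w-\gamma^2a^2$. Then $\partial_a\Phi=S/(2a^2)$, and for $a,A>0$,

$$\Phi(A,K)-\Phi(a,K)=\frac{\gamma^2(A-a)^2}{2a}+\frac{(A-a)\,S(A,K)}{2aA}. \tag{2.7}$$

In particular, the left side is non-negative whenever $(A-a)S(A,K)\ge0$.

### 2.1 Matching conditions at the null surface

Where $F>0$, the Darmois–Israel conditions require $\nu$, $m$ and $p_r$ to be continuous. Then $a$ and $k$ are continuous, while $\rho$ and $p_t$ may jump. All functions are taken to be piecewise smooth.

By a *null-surface gravastar* we mean a solution with the following properties:

1. $e^\nu$ and $F$ are positive for $r\ne R$ and tend to zero at $r=R$.
2. There are no thin shells, and $p_r$ is continuous at $R$, as required in [4].
3. $m(r)\to M<\infty$ as $r\to\infty$.

Since $\nu\to-\infty$ as $r\to R^-$, the function $h=F\dot\nu$ is negative at points arbitrarily close to $R$. Hence $h(R)\le0$. Outside, (2.3) gives $\dot F\le h$, and $F>0$ forces $h(R)\ge0$. Therefore

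$$h(R)=0,\qquad p_r(R)=-\frac{1}{8\pi R^2}. \tag{2.8}$$

The same relation is known for quasiblack holes [16]. It also holds on a regular extremal horizon. The interior enters our bounds only through $F(R)=0$ and (2.8), so they apply equally to extremal black holes.

**Lemma 1.** *Under (2.3), $\liminf_{r\to R^+}k\le2\sqrt w$.*

*Proof.* Suppose not. Since $a\to0$, there is a $\delta>0$ such that, for small $\tau>0$,

$$k>0,\qquad h>0,\qquad (k-qa)^2-4w\ge\delta k^2 .$$

As $h>0$, (2.2) gives $\dot y\le2wx$, and so $\frac{d}{d\tau}[h+(2w+1)F]\le2wu\le2w$. By (2.8), $h\le2w\tau$. Then $\dot F\le h$ gives $a\le\sqrt w\,\tau$. It follows from (2.6) that

$$\frac{d}{d\tau}\frac1k\ge\frac{\delta}{2a}\ge\frac{\delta}{2\sqrt w\,\tau}.$$

Integrating towards $\tau=0$ makes $1/k$ negative, a contradiction. ∎

## 3 The gravastar with a deformed exterior

The exterior found in [4], with $R=2\mathcal M$, is

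$$e^\nu=1-\frac{2\mathcal M}{r},\qquad F=\frac{2(r-2\mathcal M)^2}{r(2r-3\mathcal M)}.$$

Its ADM mass is $M=5\mathcal M/4=5R/8$. From (2.2),

$$8\pi r^2(\rho+p_r)=-\frac{2\mathcal M(r-2\mathcal M)}{(2r-3\mathcal M)^2}<0\qquad(r>R).$$

The null energy condition thus fails throughout the exterior.

The simplest remedy, used in [5], is to take $p_r=-\rho$. Then $\dot x=-2z$, and (2.3) and (2.8) give $x\ge(R/r)^{2w}$. Since $2m'=x$, a finite mass requires $w>1/2$ and

$$M\ge\frac{w}{2w-1}\,R. \tag{3.1}$$

Within this class, the DEC therefore forces $M\ge R$, with equality for the extreme Reissner–Nordström (RN) exterior. It also forces the matter to extend to infinity. Both restrictions disappear once $p_r=-\rho$ is dropped.

## 4 Gravastars of least mass

### 4.1 The exact solution

The solution has a core, two matter zones and a vacuum exterior. For $r>R$ we write $(A,K)$ for its functions $(a,k)$. Subscripts 1 and 2 denote values at the outer ends of zones I and II.

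**Zone I ($r_c\le r\le r_1$).** Take the metric of Kiselev type [17]

$$e^\nu=CF,\qquad F=\frac1r\int_R^r\left[1-\left(\frac Rt\right)^{2w}\right]dt, \tag{4.1}$$

with $C>0$ constant. Here $x=-y=(R/r)^{2w}$ and $z=wx$. The function $F$ has a double zero at $R$ and is positive elsewhere. For $r>R$, both relations in (2.6) are equalities. Moreover, $\dot h=-h+2we^{-2w\tau}$ and $h(R)=0$, so $h>0$ and $\dot A>0$.

Expanding at $\tau=0$, we find

$$A=\sqrt w\,\tau\left(1-\frac{q\tau}{12}+\dots\right),\qquad K=2\sqrt w\left(1+\frac{q\tau}{3}+\dots\right),\qquad S=\frac83wq\,\tau+\dots$$

As $r\to\infty$, we have $(A,K)\to(1,q)$ and $S\to-8w$. We define $r_1$ as the first zero of $S(A,K)$ beyond $R$.

Now $\dot K>0$ for small $\tau$, and

$$\ddot K=(\partial_k\Phi)\,\dot K+\frac{S}{2A^2}\,\dot A .$$

The last term is non-negative up to $r_1$. Hence $\dot K>0$ on $(R,r_1]$.

**Zone II ($r_1\le r\le r_2$).** We keep $p_t=w\rho$ and impose $S=0$. By (2.7), this maximises $\dot K$ at given $K$. Define

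$$K=\sqrt{4w+\gamma^2A^2},\qquad D=qK-\gamma^2A,\qquad E=K+\gamma A .$$

Then $\dot K=\Phi=D$ and $\dot A=KD/(\gamma^2A)$. Note that $D>0$ exactly when $A<q/\gamma$, and that $D_1=\dot K(r_1)>0$. Differentiation gives

$$\frac{\dot D}{D}=q-\frac KA=-\dot\nu,\qquad \frac{\dot E}{E}=\frac{qK}{\gamma A}-\gamma .$$

Thus $e^\nu D$ and $r^{4w}E^\gamma D^q$ are constant. With $A$ as parameter, the metric is

$$F=A^2,\qquad r=r_1\left(\frac{E_1}{E}\right)^{\gamma/4w}\left(\frac{D_1}{D}\right)^{q/4w},\qquad e^\nu=CA_1^2\,\frac{D_1}{D}. \tag{4.2}$$

By (2.4), $y$ has the sign of $A^2K^2-[1+(q-1)A^2]^2=P(A^2)$, where

$$P(F)=3(q-1)F^2-qF-1 .$$

This polynomial has the single positive root

$$F_2=\frac{q+\sqrt{q^2+12(q-1)}}{6(q-1)}. \tag{4.3}$$

We have $y<0$ at $A_1$, and $y=4w(q-1)/\gamma^2>0$ at $A=q/\gamma$. So $A_1^2<F_2<q^2/\gamma^2<1$. Consequently $A$ and $K$ increase until $A^2=F_2$, which happens at a finite radius $r_2$. There $p_r=0$, and before that $p_r<0$.

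It remains to check that $\rho+p_r\ge0$. With $\zeta=A/K$,

$$x+y=h-\frac{2KD}{\gamma^2}=K^2\left(3\zeta-q\zeta^2-\frac{2q}{\gamma^2}\right). \tag{4.4}$$

On the inner side of $r_1$ we have $\dot S=2KD-\gamma^2h$, and this is non-positive because $r_1$ is the first zero of $S$. So (4.4) is non-negative at $r_1$. Along zone II, $\zeta$ increases and stays below $1/\gamma<3/(2q)$. The bracket in (4.4) therefore increases, and $-\rho\le p_r\le0$ throughout the zone.

**Vacuum ($r\ge r_2$).** Since $p_r(r_2)=0$, we can attach the Schwarzschild metric with no shell. This fixes $C=F_2D_2/(A_1^2D_1)$. The mass is $M=c(w)R$, where

$$c(w)=\frac{1-F_2}{2}\,\frac{r_1}{R}\left(\frac{E_1}{E_2}\right)^{\gamma/4w}\left(\frac{D_1}{D_2}\right)^{q/4w}. \tag{4.5}$$

**Core ($0\le r\le r_c$).** Choose an even integer $j\ge2$ with $j>w-2$, and set $e^\nu=CF$ and

$$\rho=-p_r=\rho_c\left[1+\frac{2(1+w)}{j}\left(1-\frac{r^j}{r_c^j}\right)\right], \tag{4.6}$$

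where $\rho_c$ is the density of zone I at $r_c$. Then

$$p_t+\rho=-\tfrac12r\rho'=(1+w)\rho_c\,(r/r_c)^j .$$

Hence $-\rho\le p_t\le w\rho$, and $p_t$ is continuous at $r_c$. Continuity of the mass requires

$$\left.\frac ux\right|_{r_c}=\frac13+\frac{2(1+w)}{3(j+3)}, \tag{4.7}$$

and the right side lies in $(0,1)$. In zone I, $ru=R-\int_r^R(R/t)^{2w}dt$. So $u/x$ equals 1 at $R$ and is negative for small $r$, and (4.7) has a solution $r_c\in(0,R)$.

To see that $F>0$ in the core, use $[r(x-u)]'=rx'$. The function $x$ first increases and then decreases, so $r(x-u)$ does the same. As the latter vanishes at $0$ and is positive at $r_c$, we have $\dot u=x-u>0$. Thus $u\le u(r_c)<1$. Finally, $F$ is a polynomial in $r^2$, so the centre is regular and of de Sitter type.

We have obtained a null-surface gravastar for each $w>0$. It obeys the weak energy condition everywhere, and the DEC everywhere if $w\le1$. Its density and both pressures are analytic across $r=R$.

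### 4.2 The mass bound

**Theorem 1.** *Let $w>0$. A null-surface gravastar satisfying (2.3) for $r>R$ has*

$$M\ge c(w)\,R .$$

*Equality holds if and only if its exterior $r>R$ is the one constructed in Section 4.1.*

We bound $k$ from above using the data at the null surface, and from below using the mass at infinity.

**Lemma 2.** *Let $(a,k)$ satisfy (2.6), with $a\le A$ and $k\le K$ at some $\tau_0\in(0,\tau_1]$. Then $a\le A$ on $[\tau_0,\tau_1]$ and $k\le K$ on $[\tau_0,\tau_2]$.*

*Proof.* Put $\phi=\max(a-A,0)$ and $\psi=\max(k-K,0)$. Let $L$ be a Lipschitz constant for $\Phi$ on a compact rectangle in $\{a>0\}$ containing both trajectories. We have

$$\dot k-\dot K\le[\Phi(a,k)-\Phi(a,K)]+[\Phi(a,K)-\Phi(A,K)]. \tag{4.8}$$

In zone I, $S(A,K)\ge0$. The second bracket is then non-positive if $a\le A$, by (2.7), and is at most $L\phi$ otherwise. Hence $\dot\psi\le L(\phi+\psi)$ almost everywhere. The first inequality in (2.6) gives $\dot\phi\le\psi/2$. By Gronwall's inequality, $\phi=\psi=0$ up to $\tau_1$.

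In zone II, $S(A,K)=0$, so the second bracket is non-positive for every $a$. Thus $\dot\psi\le L\psi$, and $\psi$ remains zero. ∎

**Lemma 3.** *Let $r_*=2M/(1-F_2)$. If $F>0$ and (2.3) holds for $r\ge r_*$, then $k(r_*)\ge K_2$.*

*Proof.* The Schwarzschild solution of mass $M$ has

$$B=\sqrt{1-\frac{2M}{r}},\qquad K_s=\frac1B+(q-1)B,\qquad \dot K_s=\Phi(B,K_s).$$

Since $B(r_*)^2=F_2$, we have $K_s(r_*)=K_2$. For $r\ge r_*$,

$$S(B,K_s)=-P(B^2)/B^2\le0 .$$

Also $a\ge B$, because $\rho\ge0$. By (2.7), $\Phi(B,K_s)\ge\Phi(a,K_s)$.

Put $d=K_s-k$. Wherever $d>0$,

$$\dot d\ge\Phi(a,K_s)-\Phi(a,k)=d\left(q-\frac{K_s+k}{2a}\right)\ge d\left(q-\frac{K_s}{B}\right)=-\,d\,\frac{1-B^2}{B^2}.$$

As $dB^2/d\tau=1-B^2$, the product $B^2d$ is non-decreasing while it is positive.

Suppose that $d(r_*)>0$. Then $d\ge F_2\,d(r_*)$ for all $r\geq r_*$. Since $a\to1$ and $K_s\to q$, equation (2.4) gives $\limsup_{r\to\infty}y<0$. But $2m'=x\ge-y$, so the mass is infinite. This is a contradiction. ∎

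*Proof of Theorem 1.* Fix a small $\delta>0$. We have $A(\delta)>0$ and $K(\delta)>2\sqrt w$. By Lemma 1, there are arbitrarily small $\tau_0>0$ with $a(\tau_0)<A(\delta)$ and $k(\tau_0)<K(\delta)$.

The functions $A$ and $K$ are increasing, and (2.6) is invariant under shifts of $\tau$. Lemma 2 therefore bounds $(a,k)(\tau)$ by $(A,K)(\tau+\delta)$. Letting $\delta\to0$, we obtain

$$a\le A\ \text{ on }(R,r_1],\qquad k\le K\ \text{ on }(R,r_2]. \tag{4.9}$$

Since $2M\ge R$, we have $r_*>R$. If $r_*<r_2$, then $k(r_*)\le K(r_*)<K_2$, contrary to Lemma 3. Thus $r_*\ge r_2$, which is the inequality $M\ge c(w)R$.

Now suppose that equality holds. Then $r_*=r_2$, and $\Delta=K-k\ge0$ vanishes at $r_2$. On each compact subinterval of $(R,r_2]$, (4.8) gives

$$\dot\Delta+L\Delta\ge\Phi(A,K)-\Phi(a,K)\ge0 .$$

Hence $e^{L\tau}\Delta$ is non-decreasing, so $\Delta\equiv0$ and $\Phi(A,K)=\Phi(a,K)$. Both terms in (2.7) are non-negative here, and therefore $a=A$.

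In particular $m(r_2)=M$, so $\rho=0$ beyond $r_2$. There (2.3) gives $y\ge0$ and $z\le0$, whence $\dot y\le0$ by (2.2). As $y(r_2)=0$, this region is vacuum. Finally, $\nu$ is determined by $(a,k)$ and its normalisation at infinity. ∎

The minimiser for $w$ is admissible, but not minimising, for any larger $w$. So $c(w)$ is strictly decreasing. For $w>1/2$, zone I continued to infinity is also admissible and not minimising. Therefore

$$\frac12<c(w)<\frac{w}{2w-1}. \tag{4.10}$$

Thus (3.1) is never the true bound, and $c(w)\to1/2$ as $w\to\infty$. The Mazur–Mottola relation $R=2M$ can be approached with the weak energy condition intact, but only if $\sup p_t/\rho$ diverges.

### 4.3 The dominant energy condition

Let $w=1$, so that $q=6$ and $\gamma^2=40$. With $j=2$, equation (4.7) gives $r_c=4R/5$, and

$$F=\begin{cases}1-\dfrac{25}{16}\left(\dfrac{r}{r_c}\right)^2+\dfrac58\left(\dfrac{r}{r_c}\right)^4, & 0\le r\le r_c,\\[2ex] \left(1-\dfrac Rr\right)^2, & r_c\le r\le r_1 .\end{cases} \tag{4.11}$$

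Zone I is extreme RN, with $K=2+4A$ and $S=8A(2-3A)$. Hence $A_1=2/3$ and $r_1=3R$. The remaining constants are

$$D_1=\frac43,\qquad E_1=\frac{14+4\sqrt{10}}{3},\qquad F_2=\frac{3+2\sqrt6}{15},$$

$$D_2=\frac{6-10F_2}{\sqrt{F_2}}\approx1.01150,\qquad E_2=\frac{1+(5+2\sqrt{10})F_2}{\sqrt{F_2}}\approx9.59594 .$$

Theorem 1 becomes

$$\boxed{\ \frac MR\ \ge\ c\equiv c(1)=\frac32\,(1-F_2)\left(\frac{E_1}{E_2}\right)^{\sqrt{10}/2}\left(\frac{D_1}{D_2}\right)^{3/2}=0.9512\ldots\ } \tag{4.12}$$

The minimiser obeys the DEC everywhere and is vacuum beyond $r_2\approx4.0186R$. No choice of matter can reconcile the value $M/R=5/8$ of [4] with the DEC.

**A model with monotonic density.** The density of the minimiser jumps upwards at $3R$, where $x$ goes from $1/9$ to $11/45$. This can be avoided at a small cost in mass. Keep (4.11) up to $3R$, put $\xi=3R/r$, and for $e^{-2/3}\le\xi\le1$ take

$$x=\frac19,\qquad F=\frac{8-4\xi}{9},\qquad y=-\frac19-\frac16\ln\xi,\qquad \dot\nu=\frac{8\xi-3\ln\xi}{16-8\xi}. \tag{4.13}$$

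These functions satisfy the first two equations in (2.2). At $3R$ they join continuously to zone I, and at $\xi=e^{-2/3}$ the radial pressure vanishes. Clearly $|y|\le x$.

Since $\xi>1/2$, we have $-\ln\xi\le2(1-\xi)$, and so $0<\dot\nu\le1$. The last equation in (2.2) then gives

$$0<2z=\frac16-\frac{\dot\nu\ln\xi}{12}\le\frac16+\frac1{18}=2x .$$

The DEC therefore holds everywhere. From the centre to the outer boundary, $\rho$ is continuous and strictly decreasing, and $p_r$ is continuous and strictly increasing. The Schwarzschild vacuum outside has

$$M=\frac{4+e^{2/3}}{6}\,R\approx0.9913R .$$

**Extent of the matter.** Estimate (4.9) also gives a sharp analogue of the no-short-hair theorem [18]. That theorem gives the factor $3/2$ under the weak energy condition and a condition on the trace.

**Corollary.** *A null-surface gravastar obeying the DEC has $p_r<0$ and $\rho>0$ for $R\le r<r_g=\frac12(3+\sqrt5)R$. The radius $r_g$ cannot be increased.*

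*Proof.* For $R<r<r_g<3R$, (4.9) gives $k\le6-4R/r<2\sqrt5\le a^{-1}+5a$. By (2.4), $y<0$, and then $x\ge-y>0$.

For optimality, follow (4.11) to a radius slightly above $r_g$, where $k>2\sqrt5$. Continue with $x=z=1/\epsilon$. Then $\dot F=u-1/\epsilon$, while $\dot k=\Phi$ stays bounded. So $a$ falls to $1/\sqrt5$ over a $\tau$-interval of length $O(\epsilon)$, during which $k$ changes by $O(\epsilon)$.

For small $\epsilon$ the DEC holds in this layer, and $y=k/\sqrt5-2>0$ at $a=1/\sqrt5$. Hence $y$ has a first zero inside the layer, and we attach the vacuum there. ∎

In the limit, $F\to1/5$ at the outer boundary, so the vacuum starts at $r=5M/2$. These models thus contain the exact Schwarzschild photon sphere.

### 4.4 Horizonless configurations

In the solutions above, the null surface is a degenerate Killing horizon, as (4.1) shows. In a horizonless gravastar its role is played by the edge of the repulsive core, where $\nu'=0$.

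**Theorem 2.** *Suppose that $F>0$ and the DEC holds for $r\ge r_0$, and that $M<\infty$. If $\nu'(r_0)\le0$ and $2m(r_0)/r_0\ge5/9$, then*

$$M\ge c\,r_0\left(1-\sqrt{1-\frac{2m(r_0)}{r_0}}\right). \tag{4.14}$$

*The constant $c$ is optimal, even among regular horizonless stars that obey the DEC everywhere and are vacuum beyond a finite radius.*

The factor multiplying $c$ is the Brown–York mass of the sphere $r=r_0$.

*Proof.* Let $a_0=a(r_0)\le2/3$, and compare with the minimiser of radius $R=r_0(1-a_0)$. Then $r_0\le3R$ and $A(r_0)=a_0$. Since $h(r_0)\le0$,

$$k(r_0)\le6a_0\le2+4a_0=K(r_0).$$

Lemma 2 gives $k\le K$ on $[r_0,r_2]$. Also $r_*>r_0$, because $2M\ge5r_0/9$ and $1-F_2<5/9$. As before, Lemma 3 forces $r_*\ge r_2$, which is (4.14).

For optimality, replace zone I by

$$e^\nu=CF,\qquad F=1-\frac{2R}{r}+\frac{Q^2}{r^2}>0,\qquad Q^2=(1+\epsilon)R^2 .$$

The core (4.6) with $j=2$ matches this at $r_c=4Q^2/(5R)$, and has $F>0$ by the earlier argument.

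For $\epsilon=0$, the zero of $S$ at $3R$ is simple. For small $\epsilon>0$ there is therefore a nearby zero, at which $\dot S<0$, $K>0$, $D>0$ and $y<0$. These are the only facts needed to attach zone II and the vacuum. The resulting star is horizonless and obeys the DEC, and by continuity $M\to cR$ as $\epsilon\to0$.

It has $\nu'=0$ at $r_0=(1+\epsilon)R$, where $a_0^2=\epsilon/(1+\epsilon)$. The ratio of the two sides of (4.14) thus tends to 1, while the redshift at $r_0$ grows without bound. ∎

## 5 Conclusions

A shell-free gravastar with a null surface can obey the DEC everywhere and be exactly Schwarzschild beyond a finite radius. It can do so with the monotonic density and radial pressure that were sought in [4], as the model (4.11), (4.13) shows.

The DEC imposes two sharp restrictions on such an object. Its mass is at least $0.9512\ldots R$, and its matter extends to at least $2.618\ldots R$. The mass is minimised by a unique exterior, in which a layer with $p_t=\rho$ cuts off the extreme RN field. The function $c(w)$ gives the exact trade-off between mass and tangential pressure, and the same constant $c$ is optimal for horizonless stars.

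We have not studied stability, nor derived the matter from a microscopic model. If the density is required to be monotonic, our results place the infimum of $M/R$ between $0.9512$ and $0.9913$, and its exact value remains open. It would also be interesting to know whether (4.12) survives without spherical symmetry.
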